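\documentclass[12pt,centertags]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,top=3cm,bottom=3cm,left=2.2cm,right=2.2cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\un}[1]{\underline{#1}}
\newcommand{\Kh}{\widehat{K}^0}
\newcommand{\Imd}{\mathrm{Im}\,d}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\even}{\mathrm{even}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[A short proof that differential K-theory is a $\lambda$-ring]
{A short proof that differential K-theory\\ is a $\lambda$-ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
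We give a short proof of the theorem of Liu and Ma that the differential
$K^0$-ring of a closed manifold is a $\lambda$-ring. This ring is
generated by Hermitian vector bundles with connection, and for such
bundles the $\lambda$-ring axioms come from identities between characters
of unitary groups. No splitting principle and no result of topological
K-theory is needed. We also recover the formula for the Adams operations
and the equivariant version of the theorem.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}\label{s0}

Grothendieck \cite{G58} introduced $\lambda$-rings to describe the
behaviour of exterior powers; the standard accounts are \cite{AT69} and
\cite{SGA6}. A pre-$\lambda$-ring has operations $\lambda^n$ which obey
the usual rule for $\lambda^n(x+y)$. It is a $\lambda$-ring when, in
addition, $\lambda^n(xy)$ and $\lambda^n(\lambda^m(x))$ are given by
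certain universal polynomials. Representation rings and topological
K-rings are the classical examples.

In Arakelov geometry, Gillet and Soul\'e \cite{GS90} made the arithmetic
K-ring into a pre-$\lambda$-ring. Roessler \cite{Ro01} proved that it is
a $\lambda$-ring, using an arithmetic version of the representation ring
of the general linear group.

The counterpart for a closed smooth manifold $B$ is the differential
K-ring $\Kh(B)$; see \cite{FH00,HS05,BS09,SS10,FL10}. Its cycles consist
of a Hermitian vector bundle with connection and an odd differential
form. Liu and Ma defined a pre-$\lambda$-ring structure on $\Kh(B)$ in
\cite{LM20}, and they proved in \cite[Theorem 2.4]{LM26} that it is a
$\lambda$-ring structure. Their proof rests on a splitting principle for
$\Kh$. This is deduced from the exact sequence relating $\Kh$ to $K^0$
and $K^1$, the projective bundle theorem for both of these groups, and
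the Leray--Hirsch theorem. They then run two inductions on the rank.
Since a splitting of a bundle need not preserve the connection,
Chern--Simons terms appear at each step, and these require a separate set
of identities involving forms.

In this paper we prove the same theorem (Theorem \ref{thm:main}) without
splitting any bundle. Let $K^\nabla(B)$ be the Grothendieck ring of
Hermitian vector bundles with connection, taken up to isomorphisms which
preserve the metric and the connection. There are two steps.
\begin{enumerate}
\item The map $K^\nabla(B)\to\Kh(B)$ is onto (Proposition
\ref{prop:onto}). Indeed, a $1$-form $f\,du$ comes from a connection on
the trivial line bundle, and such forms generate all odd forms under the
sum and product of $\Kh(B)$.
\item $K^\nabla(B)$ is a $\lambda$-ring (Lemma \ref{lem:bundles}). Indeed,
the universal polynomials describe isomorphisms of representations of
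unitary groups, and the induced isomorphisms of bundles preserve
connections.
\end{enumerate}
Apart from the facts needed to state the theorem, the only result quoted
in this proof is that a representation of a compact group is determined by
its character. The splitting principle of \cite{LM26} is neither used nor
reproved.

Both steps have precedents. That the form in a cycle can be dispensed with
is due to Simons and Sullivan \cite[Proposition 2.6 and \S 5]{SS10}; see
also Pingali and Takhtajan \cite[\S 2]{PT14}. We start from the same line
bundles as these authors, and let the product of $\Kh(B)$ replace their
inductive removal of lower order terms. Transporting identities from
representation rings is a classical method, for which see \cite{SGA6} and
the work of Roessler mentioned above. Statements close to (2) were proved
by Larsen and Lunts \cite[Theorem 5.1]{LL04} for algebraic vector bundles
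and by Heinloth \cite{He07} for idempotent complete $\Q$-linear tensor
categories. Our contribution is to observe that (1) and (2) together give
the theorem. We prove both from scratch.

The plan is the following. Section \ref{s1} recalls $\lambda$-rings.
In Section \ref{s2} we define $\Kh(B)$, prove (1) and state Theorem
\ref{thm:main}. Section \ref{s3} proves (2) and the theorem. The last two
sections are complements, on which that proof does not depend: Section
\ref{s4} computes the Adams operations, and Section \ref{s5} treats the
action of a compact Lie group.

\section{$\lambda$-ring structure}\label{s1}

Rings are commutative with unit, and ring homomorphisms preserve the unit.
For a ring $R$, let $1+R[[t]]^+$ be the multiplicative group of power
series with constant term $1$.

\begin{defn}
A \emph{pre-$\lambda$-ring} is a ring $R$ together with a group
homomorphism
\[
\lambda_t:(R,+)\to 1+R[[t]]^+,\qquad
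\lambda_t(x)=\sum_{n\geq 0}\lambda^n(x)t^n,
\]
such that $\lambda^1(x)=x$. A \emph{$\lambda$-homomorphism} is a ring
homomorphism between pre-$\lambda$-rings which commutes with every
$\lambda^n$.
\end{defn}

Let $e_i$ be the $i$-th elementary symmetric function. The universal
polynomials $P_n$ and $P_{n,m}$ are the integer polynomials such that, for
any finite families of variables $\xi=(\xi_i)$ and $\zeta=(\zeta_j)$,
\begin{equation}\label{eq:P}
\begin{split}
\prod_{i,j}(1+\xi_i\zeta_jt)
&=\sum_{n\geq0}P_n\big(e_1(\xi),\dots,e_n(\xi);
e_1(\zeta),\dots,e_n(\zeta)\big)t^n,\\
\prod_{i_1<\dots<i_m}(1+\xi_{i_1}\cdots\xi_{i_m}t)
&=\sum_{n\geq0}P_{n,m}\big(e_1(\xi),\dots,e_{nm}(\xi)\big)t^n.
\end{split}
\end{equation}
For $m=0$ the second product is $1+t$.

\begin{defn}
A pre-$\lambda$-ring $R$ is a \emph{$\lambda$-ring} (a special
$\lambda$-ring in \cite{AT69}) if, for all $x,y\in R$ and $n,m\geq 0$,
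\begin{equation}\label{eq:ax}
\begin{split}
\lambda^n(xy)&=P_n\big(\lambda^1(x),\dots,\lambda^n(x);
\lambda^1(y),\dots,\lambda^n(y)\big),\\
\lambda^n(\lambda^m(x))&=P_{n,m}\big(\lambda^1(x),\dots,
\lambda^{nm}(x)\big).
\end{split}
\end{equation}
\end{defn}

These identities pass to products of rings, to subrings stable under the
$\lambda^n$, and to images of $\lambda$-homomorphisms.

We recall the usual way of writing them. By \cite[\S I, Lemma 1.1]{AT69},
$1+R[[t]]^+$ is itself a pre-$\lambda$-ring. Its addition is the product
of power series, its unit is $1+t$, and its multiplication
$\widetilde{\times}$ and operations $\tilde\lambda^m$ are given on the
coefficient of $t^n$ by $P_n$ and $P_{n,m}$. Thus \eqref{eq:ax} reads
\begin{equation}\label{eq:ax2}
\lambda_t(xy)=\lambda_t(x)\mathbin{\widetilde{\times}}\lambda_t(y),\qquad
\lambda_t(\lambda^m(x))=\tilde\lambda^m(\lambda_t(x)).
\end{equation}
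This gives the standard reduction to generators.

\begin{lemma}\label{lem:gen}
Let $R$ be a pre-$\lambda$-ring, and let $S\subset R$ be a nonempty set
which generates $(R,+)$.
\begin{enumerate}
\item[(a)] Let $f$ be a ring homomorphism from $R$ to a pre-$\lambda$-ring
$R'$. If $f$ commutes with every $\lambda^n$ on $S$, then $f$ is a
$\lambda$-homomorphism.
\item[(b)] If \eqref{eq:ax} holds for $x,y\in S$, then $R$ is a
$\lambda$-ring.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The maps $x\mapsto\sum_n f(\lambda^n(x))t^n$ and
$x\mapsto\lambda_t(f(x))$ are group homomorphisms which agree on $S$.

(b) Both sides of the first identity in \eqref{eq:ax2} are biadditive in
$(x,y)$, so it holds on all of $R$. The second one, with $m=0$, gives
$\lambda_t(1)=1+t$. Hence $\lambda_t:R\to1+R[[t]]^+$ is a ring
homomorphism, and (a) applies to it.
\end{proof}

\section{Differential K-theory}\label{s2}

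We use the conventions of \cite{LM20,LM26}. Let $B$ be a closed manifold.
A \emph{geometric triple} $\un E=(E,h^E,\nabla^E)$ is a complex vector
bundle on $B$ with a Hermitian metric and a Hermitian connection. Direct
sums, tensor products and exterior powers carry the induced metrics and
connections. The Chern character form is
\[
\ch(\un E)=\Tr\Big[\exp\Big(\frac{i}{2\pi}R^E\Big)\Big],\qquad
R^E=(\nabla^E)^2.
\]
Suppose that $\un{E_0}$ and $\un{E_1}$ have the same underlying bundle.
On its pull-back to $B\times\R$, choose a triple $\un{\mathcal E}$ which
restricts to $\un{E_j}$ at $s=j$ for $j=0,1$, where $s$ is the coordinate
on $\R$. Write $\{\alpha_0+ds\wedge\alpha_1\}^{ds}=\alpha_1$ when
$\alpha_0,\alpha_1$ do not contain $ds$. The Chern--Simons form
\begin{equation}\label{eq:cs}
\widetilde{\ch}(\un{E_0},\un{E_1})
=\int_0^1\{\ch(\un{\mathcal E})\}^{ds}\,ds\in\Omega^{\odd}(B,\R)/\Imd
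\end{equation}
does not depend on the choice of $\un{\mathcal E}$.

\begin{defn}[{\cite[Definition 2.16]{FL10}}]\label{defn:K}
A \emph{cycle} is a pair $(\un E,\phi)$ formed by a geometric triple and
an element $\phi\in\Omega^{\odd}(B,\R)/\Imd$. Cycles $(\un{E_0},\phi_0)$
and $(\un{E_1},\phi_1)$ are \emph{equivalent} if
\[
\widetilde{\ch}\big(\un{E_0}\oplus\un F,\,
\Phi^*(\un{E_1}\oplus\un F)\big)=\phi_1-\phi_0
\]
for some triple $\un F$ and some bundle isomorphism
$\Phi:E_0\oplus F\to E_1\oplus F$. The equivalence classes form a monoid
under componentwise addition, and $\Kh(B)$ is its Grothendieck group.
\end{defn}

Write $[\un E,\phi]$ for the class of a cycle and put
$a(\phi)=[\un0,\phi]$, so that $[\un E,\phi]=[\un E,0]+a(\phi)$. The
product
\begin{equation}\label{eq:cup}
[\un E,\phi]\cup[\un F,\psi]
=\big[\un E\otimes\un F,\ \ch(\un E)\wedge\psi+\phi\wedge\ch(\un F)
-d\phi\wedge\psi\big]
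\end{equation}
makes $\Kh(B)$ a ring \cite[Lemma 2.15]{LM20}. Its unit is $[\un\C,0]$,
where $\un\C$ is the trivial triple of rank one.

Call two triples \emph{isomorphic} if some bundle isomorphism between them
preserves the metrics and the connections. Let $K^\nabla(B)$ be the
Grothendieck ring of the semiring of isomorphism classes of triples under
$\oplus$ and $\otimes$. Isomorphic triples give equivalent cycles, so there
is a ring homomorphism
\[
q:K^\nabla(B)\to\Kh(B),\qquad q(\un E)=[\un E,0].
\]

\begin{prop}[cf.\ \cite{SS10,PT14}]\label{prop:onto}
The homomorphism $q$ is surjective.
\end{prop}

\begin{proof}
We must show that the subring $\mathrm{Im}\,q$ contains every $a(\phi)$.

For $f,u\in C^\infty(B,\R)$, let $\un L$ be the trivial Hermitian line
bundle with connection $d+2\pi i f\,du$. The connection
$d+2\pi i\,sf\,du$ over $B\times\R$ joins $\un\C$ to $\un L$. Its
curvature $2\pi i\,d(sf)\wedge du$ has square zero, so its Chern character
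form is $1-d(sf)\wedge du$. By \eqref{eq:cs},
$\widetilde{\ch}(\un\C,\un L)=-f\,du$. Hence $(\un\C,f\,du)$ is equivalent
to $(\un L,0)$, that is,
\begin{equation}\label{eq:line}
a(f\,du)=[\un L,0]-1\in\mathrm{Im}\,q.
\end{equation}
By \eqref{eq:cup} we have $a(\phi)\cup a(\psi)=-a(d\phi\wedge\psi)$, and
therefore
\begin{multline}\label{eq:prod}
a(f_1\,du_1)\cup\dots\cup a(f_l\,du_l)\\
=(-1)^{l-1}a\big(f_l\,df_1\wedge du_1\wedge\dots\wedge
df_{l-1}\wedge du_{l-1}\wedge du_l\big).
\end{multline}
By a finite partition of unity subordinate to coordinate charts, every real
$(2l-1)$-form on $B$ is a finite sum of forms of the type on the right.
The proposition follows.
\end{proof}

We now recall the operations $\lambda^n$ on $\Kh(B)$. Let
$Z^{\even}(B,\R)$ be the space of closed even forms, and consider the
$\Q$-algebra
\begin{gather*}
\Gamma(B)=Z^{\even}(B,\R)\oplus\big(\Omega^{\odd}(B,\R)/\Imd\big),\\
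(\omega,\phi)*(\omega',\phi')=(\omega\wedge\omega',\
\omega\wedge\phi'+\phi\wedge\omega'-d\phi\wedge\phi').
\end{gather*}
It is graded, forms of degree $2l$ and $2l-1$ having weight $l$. Let
$\Psi^k_\Gamma$ be multiplication by $k^l$ in weight $l$, and define
$\lambda^n_\Gamma$ by
\begin{equation}\label{eq:exp}
\sum_{n\geq0}\lambda_\Gamma^n(\gamma)t^n
=\exp\Big(\sum_{k\geq1}\frac{(-1)^{k-1}}{k}\Psi_\Gamma^k(\gamma)t^k\Big).
\end{equation}
Let $[\,\cdot\,]_{\odd}$ denote the second component in $\Gamma(B)$. By
\cite[Theorem 2.6]{LM20}, the formula
\begin{equation}\label{eq:lambda}
\lambda^n([\un E,\phi])
=\Big[\Lambda^n\un E,\
\big[\lambda^n_\Gamma(\ch(\un E),\phi)\big]_{\odd}\Big]
\end{equation}
defines a pre-$\lambda$-ring structure on $\Kh(B)$. (Section \ref{s5}
contains a proof of this fact as well.) The subalgebra $Z^{\even}(B,\R)$
is stable under the $\Psi_\Gamma^k$, hence under the $\lambda^n_\Gamma$.
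Consequently
\begin{equation}\label{eq:ext}
\lambda^n([\un E,0])=[\Lambda^n\un E,0].
\end{equation}
This is the only case of \eqref{eq:lambda} needed for the main theorem,
which we can now state.

\begin{thm}[{\cite[Theorem 2.4]{LM26}}]\label{thm:main}
For every closed manifold $B$, the operations \eqref{eq:lambda} make
$\Kh(B)$ a $\lambda$-ring.
\end{thm}

\section{Proof of Theorem \ref{thm:main}}\label{s3}

The canonical isomorphisms
$\Lambda^n(\un E\oplus\un F)\cong
\bigoplus_j\Lambda^j\un E\otimes\Lambda^{n-j}\un F$
preserve metrics and connections. So $\lambda^n(\un E)=\Lambda^n\un E$
defines a pre-$\lambda$-ring structure on $K^\nabla(B)$.

\begin{lemma}\label{lem:bundles}
$K^\nabla(B)$ is a $\lambda$-ring.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:gen}(b), it suffices to prove \eqref{eq:ax} for two
triples $x=\un E$ and $y=\un F$. A partition of $B$ into open and closed
subsets decomposes $K^\nabla(B)$ as a product, so we may assume that $E$
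and $F$ have constant ranks $r$ and $r'$.

Let $H=U(r)\times U(r')$, with its two standard representations $V=\C^r$
and $W=\C^{r'}$. Let $Q\to B$ be the principal $H$-bundle of pairs of
unitary frames of $E$ and $F$, with the connection given by $\nabla^E$ and
$\nabla^F$. Each finite dimensional unitary representation $M$ of $H$
yields a geometric triple $Q\times_HM$. This construction commutes with
$\oplus$, $\otimes$ and $\Lambda^n$, and it sends $V,W$ to $\un E,\un F$.
Unitary representations with the same character are related by an
$H$-equivariant isometry \cite[Chapter II]{BtD85}, which induces an
isomorphism of the associated triples. We thus obtain a ring homomorphism
on the ring of virtual characters of $H$,
\[
\theta:R(H)\to K^\nabla(B),\qquad\theta(\chi_M)=Q\times_HM.
\]

Let an element of $H$ have eigenvalues $\xi_i$ on $V$ and $\zeta_j$ on
$W$. Its eigenvalues on $V\otimes W$ are the $\xi_i\zeta_j$, and those on
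$\Lambda^mV$ are the $\xi_{i_1}\cdots\xi_{i_m}$ with $i_1<\dots<i_m$. Its
trace on any $\Lambda^nM$ is $e_n$ of its eigenvalues on $M$. So
\eqref{eq:P} says that
\begin{align*}
\chi_{\Lambda^n(V\otimes W)}
&=P_n\big(\chi_{\Lambda^1V},\dots,\chi_{\Lambda^nV};
\chi_{\Lambda^1W},\dots,\chi_{\Lambda^nW}\big),\\
\chi_{\Lambda^n(\Lambda^mV)}
&=P_{n,m}\big(\chi_{\Lambda^1V},\dots,\chi_{\Lambda^{nm}V}\big).
\end{align*}
Applying $\theta$ gives \eqref{eq:ax} for $\un E$ and $\un F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:ext} and Lemma \ref{lem:gen}(a), $q$ is a
$\lambda$-homomorphism. It is surjective by Proposition \ref{prop:onto},
and its source is a $\lambda$-ring by Lemma \ref{lem:bundles}. Hence
$\Kh(B)$ is a $\lambda$-ring.
\end{proof}

The argument also shows that \eqref{eq:lambda} is the only
pre-$\lambda$-ring structure on $\Kh(B)$ which satisfies \eqref{eq:ext}.

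\section{Adams operations}\label{s4}

The Adams operations $\Psi^k$, $k\geq1$, of a pre-$\lambda$-ring are
defined by
\[
\lambda_t(x)^{-1}\,t\frac{d}{dt}\lambda_t(x)
=\sum_{k\geq1}(-1)^{k-1}\Psi^k(x)t^k.
\]
Equivalently, $\Psi^k(x)=\nu_k(\lambda^1(x),\dots,\lambda^k(x))$, where
$\nu_k$ is the $k$-th Newton polynomial. In a $\lambda$-ring they are ring
homomorphisms and satisfy $\Psi^k\Psi^l=\Psi^{kl}$ \cite[\S I.5]{AT69}. The
generators \eqref{eq:line} lead quickly to the formula of
\cite[Proposition 4.1]{LM26}, which is used there to compare these
operations with those of Bunke \cite{Bu10}.

\begin{prop}
If $\phi=\sum_{l\geq1}\phi_l$ with $\phi_l\in\Omega^{2l-1}(B,\R)/\Imd$,
then
\[
\Psi^k([\un E,\phi])
=q\big(\nu_k(\Lambda^1\un E,\dots,\Lambda^k\un E)\big)
+a\Big(\sum_{l\geq1}k^l\phi_l\Big).
\]
\end{prop}

\begin{proof}
The first term is $\Psi^k([\un E,0])$, by \eqref{eq:ext}. Let
$\varepsilon=a(f\,du)$. Then $\varepsilon^2=0$ by \eqref{eq:prod}, and
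$\lambda_t(1+\varepsilon)=1+(1+\varepsilon)t$ by \eqref{eq:line} and
\eqref{eq:ext}. Hence
$\Psi^k(1+\varepsilon)=(1+\varepsilon)^k=1+k\varepsilon$, so that
$\Psi^k(\varepsilon)=k\varepsilon$. By \eqref{eq:prod}, $a(\phi_l)$ is a
sum of products of $l$ such elements. As $\Psi^k$ is a ring homomorphism
by Theorem \ref{thm:main}, it multiplies $a(\phi_l)$ by $k^l$.
\end{proof}

\section{$T_g$-equivariant differential K-theory}\label{s5}

Let a compact Lie group $G$ act smoothly on $B$. Fix $g\in G$, let $T_g$
be the closed subgroup which it generates, and let $B^g$ be its fixed
point set. From now on, triples and bundle isomorphisms are
$G$-equivariant. Over $B^g$, a triple $\un E$ is the sum of its isotypic
parts $\un{E_\chi}$, where $\chi$ runs through the irreducible characters
of the abelian group $T_g$. Put
\[
\ch_{T_g}(\un E)=\sum_\chi\ch(\un{E_\chi})\otimes\chi\ \in\
Z_g(B):=Z^{\even}(B^g,\R)\otimes R(T_g).
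\]
In \eqref{eq:cs}, Definition \ref{defn:K} and \eqref{eq:cup}, replace
$\ch$ by $\ch_{T_g}$ and take the odd forms in
$(\Omega^{\odd}(B^g,\R)/\Imd)\otimes R(T_g)$. The result is the ring
$\Kh_{T_g}(B)$ of \cite[\S 5]{LM26}.

On $\Gamma_g(B)=\Gamma(B^g)\otimes R(T_g)$, set
$\Psi^k_{\Gamma_g}(\gamma\otimes\chi)=\Psi_\Gamma^k(\gamma)\otimes\chi^k$
for irreducible $\chi$, and define $\lambda^n_{\Gamma_g}$ as in
\eqref{eq:exp}. These operations preserve the subalgebra $Z_g(B)$. For a
cycle, set
\begin{equation}\label{eq:lambdag}
\lambda^n(\un E,\phi)=\Big(\Lambda^n\un E,\
\big[\lambda^n_{\Gamma_g}(\ch_{T_g}(\un E),\phi)\big]_{\odd}\Big).
\end{equation}

\begin{thm}[{\cite[Theorem 5.3]{LM26}}]
The operations \eqref{eq:lambdag} descend to $\Kh_{T_g}(B)$ and make it a
$\lambda$-ring.
\end{thm}

No invariance is imposed on the forms $\phi$, so Proposition
\ref{prop:onto} is not available here. Instead, we adjoin the forms to
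the ring of triples.

\begin{proof}
\emph{Step 1: a $\lambda$-ring of cycles.}
The Grothendieck ring $K_G^\nabla(B)$ of equivariant triples is a
$\lambda$-ring by the proof of Lemma \ref{lem:bundles}. Indeed, the sets
on which the ranks take given values are $G$-invariant, and $G$ acts on
$Q$, commuting with $H$ and preserving the connection.

A torsion free pre-$\lambda$-ring is a $\lambda$-ring if its Adams
operations are ring homomorphisms with $\Psi^k\Psi^l=\Psi^{kl}$
\cite[p.~49]{Kn73}. Hence $\Gamma_g(B)$ is a $\lambda$-ring. The maps
\[
p,\rho:\Gamma_g(B)\to Z_g(B),\qquad
p(\omega,\phi)=\omega,\quad\rho(\omega,\phi)=\omega-d\phi,
\]
are ring homomorphisms commuting with the $\Psi^k_{\Gamma_g}$, so they are
$\lambda$-homomorphisms.

The ring homomorphism $\ch_{T_g}:K_G^\nabla(B)\to Z_g(B)$ is also a
$\lambda$-homomorphism. To see this, take $h\in T_g$ and put
$A=h\exp(\frac{i}{2\pi}R^E)$ over $B^g$. Evaluated at $h$, the elements
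$\ch_{T_g}(\Lambda^n\un E)$ and $\Psi^k_{\Gamma_g}(\ch_{T_g}(\un E))$
become $\Tr[\Lambda^nA]$ and $\Tr[A^k]$. The assertion now follows from
Lemma \ref{lem:gen}(a), the linear independence of characters, and the
identity
\[
\sum_{n\geq0}\Tr[\Lambda^nA]\,t^n=\det(1+tA)
=\exp\Big(\sum_{k\geq1}\frac{(-1)^{k-1}}{k}\Tr[A^k]\,t^k\Big),
\]
which holds for matrices over any commutative $\Q$-algebra.

It follows that
\[
C=\big\{(x,\gamma)\in K_G^\nabla(B)\times\Gamma_g(B):\
\ch_{T_g}(x)=p(\gamma)\big\}
\]
is a subring stable under the $\lambda^n$, and hence a $\lambda$-ring. A
cycle $(\un E,\phi)$ defines the element
$(\un E,(\ch_{T_g}(\un E),\phi))$ of $C$, and these elements generate
$(C,+)$. On them, the product and the operations of $C$ are given by
\eqref{eq:cup} and \eqref{eq:lambdag}. Thus, with $q$ and $a$ defined as
before,
\[
\pi:C\to\Kh_{T_g}(B),\qquad\pi(x,\gamma)=q(x)+a([\gamma]_{\odd}),
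\]
is a surjective ring homomorphism.

\emph{Step 2: descent.}
For a cycle $c$, let $\ell(c)=\sum_n\pi(\lambda^n(c))t^n$. This map takes
sums to products in the group $1+\Kh_{T_g}(B)[[t]]^+$. We claim that
$\ell(c_0)=\ell(c_1)$ if the cycles $c_j=(\un{E_j},\phi_j)$ are equivalent.
We may add $(\un F,0)$ to both cycles and identify the bundles by $\Phi$.
So we may assume that $E_0=E_1$ and
$\phi_1-\phi_0=\widetilde{\ch}_{T_g}(\un{E_0},\un{E_1})$.

Choose $\un{\mathcal E}$ as in \eqref{eq:cs}, represent $\phi_0$ by a
form, and put
\[
\varphi=\phi_0+\int_0^s\{\ch_{T_g}(\un{\mathcal E})\}^{ds}\,ds,\qquad
\gamma=(\ch_{T_g}(\un{\mathcal E}),\varphi)\in\Gamma_g(B\times\R).
\]
Then $\varphi$ restricts to $\phi_j$ at $s=j$, and
$\{\rho(\gamma)\}^{ds}=0$. The assertions of Step 1 about $p$, $\rho$ and
$\ch_{T_g}$ do not use compactness, so they hold on $B\times\R$. They show
that $\lambda^n_{\Gamma_g}(\gamma)
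=(\ch_{T_g}(\Lambda^n\un{\mathcal E}),\eta)$ for some $\eta$, and that
\[
\ch_{T_g}(\Lambda^n\un{\mathcal E})-d\eta
=\lambda^n_{\Gamma_g}(\rho(\gamma)).
\]
The right side is a polynomial in the forms
$\Psi^k_{\Gamma_g}(\rho(\gamma))$, so it does not contain $ds$.
Integrating the $ds$-component gives, modulo exact forms,
\[
\widetilde{\ch}_{T_g}(\Lambda^n\un{E_0},\Lambda^n\un{E_1})
=\int_0^1\{d\eta\}^{ds}\,ds=\eta|_{s=1}-\eta|_{s=0}.
\]
Since $\lambda^n(c_j)=(\Lambda^n\un{E_j},\eta|_{s=j})$, the cycles
$\lambda^n(c_0)$ and $\lambda^n(c_1)$ are equivalent. This proves the
claim.

Therefore $\ell$ induces a pre-$\lambda$-ring structure on the Grothendieck
group $\Kh_{T_g}(B)$. By Lemma \ref{lem:gen}(a), the surjection $\pi$ is a
$\lambda$-homomorphism, so $\Kh_{T_g}(B)$ is a $\lambda$-ring.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AT69}
M.~F. Atiyah and D.~O. Tall,
\emph{Group representations, $\lambda$-rings and the $J$-homomorphism},
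Topology \textbf{8} (1969), 253--297.

\bibitem{SGA6}
P.~Berthelot, A.~Grothendieck and L.~Illusie,
\emph{Th\'eorie des intersections et th\'eor\`eme de Riemann--Roch
(SGA 6)}, Lecture Notes in Math. \textbf{225}, Springer, 1971.

\bibitem{BtD85}
T.~Br\"ocker and T.~tom Dieck,
\emph{Representations of compact Lie groups},
Grad. Texts in Math. \textbf{98}, Springer, 1985.

\bibitem{Bu10}
U.~Bunke, \emph{Adams operations in smooth K-theory},
Geom. Topol. \textbf{14} (2010), 2349--2381.

\bibitem{BS09}
U.~Bunke and T.~Schick, \emph{Smooth K-theory},
Ast\'erisque \textbf{328} (2009), 45--135.

\bibitem{FH00}
D.~S. Freed and M.~Hopkins,
\emph{On Ramond--Ramond fields and K-theory},
J. High Energy Phys. (2000), no.~5, Paper 44.

\bibitem{FL10}
D.~S. Freed and J.~Lott,
\emph{An index theorem in differential K-theory},
Geom. Topol. \textbf{14} (2010), 903--966.

\bibitem{GS90}
H.~Gillet and C.~Soul\'e,
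\emph{Characteristic classes for algebraic vector bundles with Hermitian
metric. II}, Ann. of Math. (2) \textbf{131} (1990), 205--238.

\bibitem{G58}
A.~Grothendieck, \emph{La th\'eorie des classes de Chern},
Bull. Soc. Math. France \textbf{86} (1958), 137--154.

\bibitem{He07}
F.~Heinloth,
\emph{A note on functional equations for zeta functions with values in
Chow motives}, Ann. Inst. Fourier \textbf{57} (2007), 1927--1945.

\bibitem{HS05}
M.~J. Hopkins and I.~M. Singer,
\emph{Quadratic functions in geometry, topology, and M-theory},
J. Differential Geom. \textbf{70} (2005), 329--452.

\bibitem{Kn73}
D.~Knutson,
\emph{$\lambda$-rings and the representation theory of the symmetric
group}, Lecture Notes in Math. \textbf{308}, Springer, 1973.

\bibitem{LL04}
M.~Larsen and V.~A. Lunts,
\emph{Rationality criteria for motivic zeta functions},
Compos. Math. \textbf{140} (2004), 1537--1560; arXiv:math/0212158.

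\bibitem{LM20}
B.~Liu and X.~Ma,
\emph{Differential K-theory and localization formula for
$\eta$-invariants}, Invent. Math. \textbf{222} (2020), 545--613.

\bibitem{LM26}
B.~Liu and X.~Ma,
\emph{$\lambda$-ring structure in differential K-theory},
arXiv:2602.03450 (2026).

\bibitem{PT14}
V.~P. Pingali and L.~A. Takhtajan,
\emph{On Bott--Chern forms and their applications},
Math. Ann. \textbf{360} (2014), 519--546; arXiv:1102.1105.

\bibitem{Ro01}
D.~Roessler,
\emph{Lambda-structure on Grothendieck groups of Hermitian vector
bundles}, Israel J. Math. \textbf{122} (2001), 279--304.

\bibitem{SS10}
J.~Simons and D.~Sullivan,
\emph{Structured vector bundles define differential K-theory},
in Quanta of maths, Clay Math. Proc. \textbf{11}, Amer. Math. Soc., 2010,
579--599; arXiv:0810.4935.

\end{thebibliography}

\end{document}
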